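\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{informalA}{Theorem \ref{thm:cone} (Informal)}
\newtheorem*{informalB}{Theorem \ref{thm:fixed} (Informal)}
\newtheorem*{informalC}{Theorem \ref{thm:exante} (Informal)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\Zrk}{Z_{\mathrm{rk}}}
\DeclareMathOperator{\rank}{rank}
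\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Peer Prediction at Every Sample Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multi-task peer prediction mechanism pays an unbiased estimate of a \emph{mutual information}: a function of the joint distribution of reports that vanishes under independence and cannot be raised by garbling. \citet{A-26} asked which mutual informations can be estimated from a given number of samples. For binary reports and four or five samples, they showed that the Determinant Mutual Information (DMI) is the only one. \citet{K-26} proved necessary conditions for all alphabets. We prove matching converses.

For $n\times n$ reports and every number of samples, we determine the linear span and the dimension of the cone of estimable mutual informations. We then show that a continuous mutual information is a uniform limit of fixed-sample ones if and only if it vanishes on singular distributions.

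We also solve the approximation problem for a random number of samples. Suppose the payment has a bounded $p$th moment and the number of samples has a bounded $q$th moment. If $1/p+1/q<1$, the limits are exactly the mutual informations that vanish wherever the \emph{nonnegative} rank is less than the larger alphabet size. If $1/p+1/q\ge1$, every continuous mutual information on every pair of alphabets is a limit.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Peer prediction} \citep{MRZ-05} rewards reports that nobody can verify by scoring them against the reports of a peer. In the \emph{multi-task} version \citep{DG-13}, two agents answer many similar questions, and their pairs of answers are independent draws from an unknown $n\times m$ joint distribution $F$. A misreport is a garbling, so honesty is optimal whenever the expected payment is a function $G(F)$ that garbling cannot increase \citep{KS-19}. Such a function, normalized to vanish on independent reports, is a \emph{mutual information}. To run the mechanism one needs an unbiased estimator of it. The basic example is the \emph{Determinant Mutual Information} (DMI) $\det(F)^2$ of \citet{K-24}, which needs $2n$ samples when $n=m$.

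\citet{A-26} set out to describe all mutual informations that can be estimated from $k$ samples. For $n=m=2$ they proved that there is no nontrivial one for $k\le3$, that DMI is unique up to scale for $k\in\{4,5\}$, and that it is not unique for $k=6$. \citet{K-26} proved that every fixed-sample mutual information is zero if $n\ne m$ and is divisible by $\det(F)^2$ if $n=m$. This extends the uniqueness of DMI to $k\in\{2n,2n+1\}$. These theorems limit what a designer can do, and they leave three questions about what remains possible:
\begin{enumerate}
\item How large is the set of $k$-sample mutual informations, for each $k$?
\item As $k$ grows, is vanishing on singular distributions the only restriction?
\item Which restrictions survive if the number of samples may be random?
\end{enumerate}

\subsection{Results}

We answer the first question exactly at the level of linear span and dimension. We answer the other two exactly at the level of uniform approximation.

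\subsubsection{Fixed-Sample Estimators}

Section~\ref{sec:fixed} begins with a given number of samples.

\begin{informalA}
Let $n=m$ and $k=2n+d$. Up to adding a multiple of DMI, the $k$-sample mutual informations are exactly the functions $\det(F)^2H(F)$, where $H$ is a polynomial of degree at most $d$ that is invariant under relabeling. They form a cone whose dimension is the number of $n\times n$ tally matrices with total $d$, counted up to relabeling.
\end{informalA}

The dimensions at $k=2n,\,2n+1,\,2n+2$ are $1,1,4$ for every $n$. We find the optimal worst-case multiple of DMI that must be added, and it does not depend on $n$. When $H$ depends only on the marginals, we give an explicit necessary and sufficient condition (Theorem~\ref{thm:test}). We then let $k$ grow.

\begin{informalB}
Let $n=m$. The uniform distance from a continuous mutual information $G$ to the fixed-sample mutual informations equals the maximum of $G$ over singular distributions.
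\end{informalB}

For example, Shannon mutual information is at distance exactly $\log(n-1)$. For binary reports, every continuous mutual information is a limit of fixed-sample ones.

\subsubsection{Ex-Ante Bounded-Sample Estimators}

Section~\ref{sec:exante} treats estimators that draw a random number of samples. Call one \emph{$(p,q)$-bounded} if, uniformly over $F$, its payment has a bounded $p$th moment and its number of samples has a bounded $q$th moment.

\begin{informalC}
If $1/p+1/q<1$, the uniform distance from a continuous mutual information $G$ to those with $(p,q)$-bounded estimators equals the maximum of $G$ over distributions of nonnegative rank less than $\max(n,m)$. If $1/p+1/q\ge1$, the distance is zero.
\end{informalC}

Thus the impossibility for $n\ne m$ persists with an unbounded number of samples, up to the line $1/p+1/q=1$. On that line it disappears completely. Bounded payments and a bounded expected number of samples suffice to approximate any continuous mutual information, while remaining exactly truthful for both agents. When $\max(n,m)\ge3$, the same line decides whether a \emph{strict} mutual information can be estimated (Corollary~\ref{cor:strict}).

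\subsection{Related Work}

\paragraph{Peer prediction.}
The closest works are \citet{A-26} and \citet{K-26}. We use Kong's divisibility theorem as a black box, and Lemma~\ref{lem:zero} adapts her argument that a continuously differentiable mutual information vanishes on distributions with a zero row. Her appendices also construct a broad family of polynomial measures and show that recognizing the data processing inequality is coNP-hard for polynomials given by circuits. The qualitative fact that adding enough DMI restores monotonicity, which is part of Theorem~\ref{thm:cone}, may overlap with that family, and we claim no priority for it.

\citet{K-22} introduced \emph{volume} mutual informations, which are monotone for one agent, and used them to approximate threshold payment schemes by polynomials. Proposition~\ref{prop:volume} is a two-agent version of her construction. Ex-ante bounded estimators were introduced by \citet{A-26}, whose strict example is monotone for the row player only. \citet{R-26} uses a random number of replications to score information in a model without peers.

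\paragraph{Bernoulli factories.}
The link between the tail of a stopping time and the smoothness of the simulated function goes back to \citet{NP-05}; see \citet{KKLS-25} for unbiased estimation from a non-adaptive number of coins. We use three standard devices: the Poisson estimator \citep{BPRF-06}, random truncation \citep{RG-15}, and the Bernoulli race \citep{DHKN-17}.

\paragraph{Approximation and sampling.}
Lemma~\ref{lem:approx} is a variant of the ordered Stone--Weierstrass theorem of \citet{N-65}. The functions in Section~\ref{sec:matrix} generalize the $f$-mutual informations of \citet{KS-19}. Optimizing over labelings of a sampled submatrix is an idea from dense constraint satisfaction \citep{AFKK-03}.

\section{Model and Preliminaries}\label{sec:model}

We use the model of \citet{A-26}.
\begin{itemize}
\item The row and column players have alphabets $[n]$ and $[m]$, where $n,m\ge2$. Put $\ell=\max(n,m)$.
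\item Signal pairs are drawn i.i.d.\ from some $F$ in the simplex $\Delta$ of $n\times m$ joint distributions. Its row and column marginals are $r$ and $c$.
\item Each player applies one strategy independently to every task. Row strategies form the set $\cS$ of column-stochastic $n\times n$ matrices. Column strategies form the set $\cT$ of row-stochastic $m\times m$ matrices.
\item Under $S\in\cS$ and $T\in\cT$ the reports have distribution $SFT$. We write $F'\preceq F$ if $F'=SFT$ for some such $S,T$.
\end{itemize}

\subsection{Mutual Informations \& Estimators}

\begin{definition}[Mutual Information]
A function $G:\Delta\to\R$ is \emph{monotone} if $G(F')\le G(F)$ whenever $F'\preceq F$. It is a \emph{mutual information} if it also vanishes on rank-one distributions. A \emph{row mutual information} need only be monotone under row strategies.
\end{definition}

Every rank-one distribution is a garbling of every distribution. So mutual informations are nonnegative, and any monotone function becomes one after subtracting a constant. Monotone functions are also \emph{invariant}, meaning unchanged by permutations of the rows and of the columns.

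A \emph{$k$-sample estimator} of $G$ is a function of $k$ samples whose mean is $G(F)$ for every $F$. One exists if and only if $G$ is a polynomial of degree at most $k$ on $\Delta$ \citep{A-26}. Equivalently, $G$ is the restriction of a unique homogeneous polynomial of degree $k$. We call $G$ \emph{fixed-sample} if this holds for some $k$.

\begin{theorem}[\citealp{K-26}]\label{thm:kong}
If $n\ne m$, every fixed-sample mutual information is zero. If $n=m$, every fixed-sample mutual information equals $\det(F)^2$ times a polynomial on $\Delta$.
\end{theorem}

\begin{definition}[$(p,q)$-Bounded Estimator]
A \emph{sequential estimator} of $G$ uses a private random seed and draws samples until a stopping time $\tau\ge1$. It then pays an amount $R$ determined by the seed and those $\tau$ samples, with $\E_F[R]=G(F)$ for all $F$. For $1\le p\le\infty$ and $1\le q<\infty$, it is \emph{$(p,q)$-bounded} if
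\[
\sup_{F\in\Delta}\|R\|_{L^p(\Prob_F)}<\infty\qquad\text{and}\qquad\sup_{F\in\Delta}\E_F[\tau^q]<\infty .
\]
\end{definition}

\subsection{Approximating Mutual Informations}

The nonnegative rank $\rank_+F$ is the least number of nonnegative rank-one matrices that sum to $F$. Three subsets of $\Delta$ will appear:
\[
Z_1=\{\rank F=1\}\ \subseteq\ Z_+=\{\rank_+F<\ell\}\ \subseteq\ \Zrk=\{\rank F<\ell\}.
\]
If $n\ne m$, then $Z_+=\Zrk=\Delta$. If $n=m$, these two sets agree for $n\le3$, but they differ already for $n=4$ \citep{CR-93}.

\begin{definition}[Completeness]
A class $\cC$ of mutual informations is \emph{complete outside} $Z$ if every member of $\cC$ vanishes on $Z$, and every continuous mutual information that vanishes on $Z$ is a uniform limit of members of $\cC$.
\end{definition}

Completeness determines the best approximation error of every continuous mutual information $G$:
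\begin{equation}\label{eq:dist}
\inf_{P\in\cC}\|G-P\|_\infty=\sup_{F\in Z}G(F).
\end{equation}
Indeed, the left side is at least $s=\sup_ZG$ because each $P$ vanishes on $Z$. It is at most $s$ because $\max(G-s,0)$ is a continuous mutual information that vanishes on $Z$.

To prove completeness, it is enough to separate two distributions at a time. We prove the following in Appendix~\ref{app:model}.

\begin{lemma}[Separation implies approximation]\label{lem:approx}
Let $\cA$ be an algebra of continuous functions on $\Delta$ containing the constants, and let $Z\subseteq\Delta$. Suppose that whenever $F^*\notin Z$ and $F^*\not\preceq F^0$, some monotone $P\in\cA$ has $P(F^*)>P(F^0)$. Then every continuous mutual information that vanishes on $Z$ is a uniform limit of mutual informations in $\cA$.
\end{lemma}

\section{Fixed-Sample Mutual Informations}\label{sec:fixed}

By Theorem~\ref{thm:kong} we may assume $n=m$, which we do until Theorem~\ref{thm:fixed}. Section~\ref{sec:cone} describes the cone at each number of samples. Section~\ref{sec:test} makes the description explicit for a natural subfamily, and Section~\ref{sec:limit} finds the limit of the cones. Proofs not given here are in Appendix~\ref{app:fixed}.

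\subsection{The Cone at a Given Number of Samples}\label{sec:cone}

Let $\cH_d$ be the space of invariant polynomial functions of degree at most $d$ on $\Delta$. The orbit sums of degree-$d$ monomials form a basis. Hence its dimension $b_n(d)$ is the number of $n\times n$ nonnegative integer matrices with total $d$, up to row and column permutations. We have $b_n(0)=b_n(1)=1$ and $b_n(2)=4$, and $b_n$ is nondecreasing because $\cH_d\subseteq\cH_{d+1}$.

\begin{theorem}[The $k$-sample cone]\label{thm:cone}
Let $k=2n+d$ with $d\ge0$.
\begin{enumerate}
\item[(a)] Every $k$-sample mutual information has the form $\det(F)^2H(F)$ with $H\in\cH_d$.
\item[(b)] If $H\in\cH_d$ has a $d$-sample estimator with values in $[0,1]$, then $\det(F)^2\,(d/2+H(F))$ is a $k$-sample mutual information. For every $n$ and every $d\ge2$, the constant $d/2$ is optimal.
\item[(c)] For every $H\in\cH_d$ there is a real number $\lambda^*(H)$ such that $\det(F)^2(\lambda+H(F))$ is a mutual information if and only if $\lambda\ge\lambda^*(H)$. The $k$-sample mutual informations form a convex cone of dimension $b_n(d)$ with DMI in its relative interior. In particular, DMI is unique up to scale if and only if $d\le1$.
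\end{enumerate}
\end{theorem}

Part (b) has a simple implementation. Estimate DMI on $2n$ tasks, and multiply by $d/2$ plus the estimate of $H$ from the other $d$ tasks. A garbling might raise the second factor, but the next lemma shows that it must then lower the determinant by a comparable amount.

\begin{lemma}[Large determinant implies near-permutation]\label{lem:gap}
Let $S\in\cS$ and $D=|\det S|$. If $D^2>1/2$, there is a permutation $\pi$ with $S_{\pi(b),b}\ge D$ for all $b$.
\end{lemma}

\subsection{A First-Order Test}\label{sec:test}

An \emph{elementary move} changes one player's report $b$ to another report $a$ with probability $t$. Write $\cL G$ for the derivative of $G$ under such a move at $t=0$. An invariant polynomial $G$ passes the \emph{first-order test} if $\cL G\le0$ on $\Delta$ for every elementary move. \citet{A-26} showed that for $n=2$ this test is equivalent to monotonicity. For larger alphabets it remains exact when DMI is weighted by a function of the marginals, as in their six-sample example.

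\begin{theorem}[Marginal weights]\label{thm:test}
Let $H(r,c)$ be a polynomial that is symmetric in the entries of $r$ and in the entries of $c$. Then $\det(F)^2H(r,c)$ is a mutual information if and only if, for all probability vectors $r,c$ and all $a\ne b$,
\begin{equation}\label{eq:test}
r_b\Big(\frac{\partial H}{\partial r_a}-\frac{\partial H}{\partial r_b}\Big)\le2H
\qquad\text{and}\qquad
c_b\Big(\frac{\partial H}{\partial c_a}-\frac{\partial H}{\partial c_b}\Big)\le2H .
\end{equation}
\end{theorem}

This identifies a three-dimensional slice of the four-dimensional cone at $2n+2$ samples.

\begin{corollary}\label{cor:slice}
The function $\det(F)^2(\alpha+\beta\|r\|_2^2+\gamma\|c\|_2^2)$ is a mutual information if and only if $\alpha+\beta x+\gamma y\ge0$ and $\alpha+\gamma x+\beta y\ge0$ for all $x\in\{\frac7{7n+2},2\}$ and $y\in\{\frac1n,1\}$.
\end{corollary}

One might hope that the test is exact for all weights. It is not.

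\begin{proposition}[The test fails in general]\label{prop:counter}
For $n=3$, some invariant polynomial divisible by $\det(F)^2$ passes the first-order test and is not monotone.
\end{proposition}

\subsection{The Limit of Many Samples}\label{sec:limit}

We now average a weight function over all garblings by both players. Integrals over the polytopes $\cS$ and $\cT$ use Lebesgue measure on their affine hulls.

\begin{proposition}[Two-agent volume]\label{prop:volume}
For every continuous $w:\Delta\to[0,\infty)$, the function
\[
P_w(F)=\det(F)^{2n}\int_{\cS}\int_{\cT}w(SFT)\,dT\,dS
\]
is a mutual information. It is a polynomial if $w$ is.
\end{proposition}

\begin{proof}
Clearly $P_w$ is nonnegative, vanishes on singular matrices, and is a polynomial if $w$ is. Let $S_0\in\cS$. If $S_0$ is singular, then $P_w(S_0F)=0\le P_w(F)$. Otherwise $S\mapsto SS_0$ maps $\cS$ injectively into itself. Its Jacobian is $|\det S_0|^{n-1}$, since $S$ is determined by its first $n-1$ rows and each is multiplied by $S_0$. Changing variables and using $w\ge0$ gives
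\[
P_w(S_0F)\le|\det S_0|^{2n-(n-1)}P_w(F)\le P_w(F).
\]
Column strategies are handled in the same way, using $T\mapsto T_0T$.
\end{proof}

\begin{theorem}[Characterization for fixed samples]\label{thm:fixed}
For all $n,m\ge2$, the fixed-sample mutual informations are complete outside $\Zrk$.
\end{theorem}

\begin{proof}
They vanish on $\Zrk$ by Theorem~\ref{thm:kong}. If $n\ne m$ there is nothing more to prove, so let $n=m$. We apply Lemma~\ref{lem:approx} to the algebra of polynomials.

Let $F^*$ be nonsingular with $F^*\not\preceq F^0$. Let $w$ be the distance to the compact set $\{F:F\preceq F^0\}$. Then $P_w(F^0)=0$. Also $P_w(F^*)>0$, because $w(SF^*T)>0$ for all $S,T$ near the identity. Replacing $w$ by a sufficiently close nonnegative polynomial preserves the strict inequality $P_w(F^*)>P_w(F^0)$.
\end{proof}

\section{Ex-Ante Bounded-Sample Mutual Informations}\label{sec:exante}

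This section allows arbitrary $n,m\ge2$ and proves the following.

\begin{theorem}[Characterization for random sample sizes]\label{thm:exante}
Let $1\le p\le\infty$ and $1\le q<\infty$. The mutual informations with $(p,q)$-bounded estimators are complete outside $Z_+$ if $1/p+1/q<1$, and complete outside $Z_1$ if $1/p+1/q\ge1$.
\end{theorem}

Section~\ref{sec:obstruction} proves the obstruction. Section~\ref{sec:tools} collects tools for building estimators, and Section~\ref{sec:matrix} constructs mutual informations that separate distributions. Section~\ref{sec:proof} combines them. Proofs not given here are in Appendix~\ref{app:exante}.

\subsection{Moments Force Differentiability}\label{sec:obstruction}

Call $G$ \emph{regular} if there are continuous functions $\partial_{ij}G$ on the closed simplex $\Delta$ that give the derivative of $G$, by the chain rule, along every segment in $\Delta$.

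\begin{lemma}\label{lem:regular}
A function with a $(p,q)$-bounded estimator is regular if $1/p+1/q<1$.
\end{lemma}

\begin{lemma}[After \citealp{K-26}]\label{lem:zero}
A regular row mutual information vanishes at every $F$ with $\rank_+F<n$.
\end{lemma}

The two estimators of \citet{A-26} for the quadratic-score row mutual information lie exactly on the critical line. Their collision estimator is $(\infty,1)$-bounded. Their fast estimator is $(2,2)$-bounded, because for each row $i$ it waits a geometric time of mean $1/r_i$ with probability at most $r_i^2$. The quadratic-score mutual information is positive on $\diag(\frac12,\frac12,0,\dots,0)$. So for $n\ge3$, the two lemmas show that no estimator of it crosses the line.

\subsection{Tools for Building Estimators}\label{sec:tools}

The first tool moves an estimator along the critical line.

\begin{lemma}[Trading payments for samples]\label{lem:trade}
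A function with an $(\infty,1)$-bounded estimator has a $(p,q)$-bounded estimator whenever $1/p+1/q\ge1$.
\end{lemma}

The second estimates a smooth function of a mean.

\begin{lemma}[Smooth functions]\label{lem:smooth}
Let $\phi:\R^D\to\R$ be $C^\infty$. There is a procedure that, given i.i.d.\ vectors in $[0,1]^D$ with unknown mean $x$, outputs an unbiased estimate of $\phi(x)$. The output is bounded by a constant depending only on $\phi$. The number of vectors read is determined by the seed alone and has finite moments of all orders.
\end{lemma}

The third gives access to the \emph{likelihood ratios} $W_{ij}=F_{ij}/(r_ic_j)$. We set $W_{ij}=0$ if $r_ic_j=0$.

\begin{lemma}[Likelihood-ratio coins]\label{lem:coin}
Given $N\ge1$ and a cell $(i,j)$ with $r_ic_j>0$, one can generate a bit with mean $W_{ij}/(N+W_{ij})$ from at most $4/(r_ic_j)$ samples in expectation.
\end{lemma}

\subsection{Matrix Mutual Informations}\label{sec:matrix}

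Draw $I_1,\dots,I_N\sim r$ and $J_1,\dots,J_N\sim c$, all independently, and form the random $N\times N$ matrix $\bW=(W_{I_uJ_v})_{u,v}$. For a function $\Gamma$ on nonnegative $N\times N$ matrices, put
\[
G_\Gamma(F)=\E[\Gamma(\bW)].
\]
For $N=1$ and convex $\Gamma$, this is an $f$-mutual information plus a constant.

\begin{proposition}\label{prop:matrix}
If $\Gamma$ is convex in each row separately and in each column separately, then $G_\Gamma$ is monotone.
\end{proposition}

\begin{proof}
Let $F'=SF$. Its marginals are $r'=Sr$ and $c$, and its likelihood ratios satisfy
\[
W'_{aj}=\sum_i\frac{S_{ai}r_i}{r'_a}\,W_{ij}\qquad(r'_a>0).
\]
Obtain $I'_u$ by applying $S$ to $I_u$, independently for each $u$. Condition on all the $I'_u$ and $J_v$. The rows of $\bW$ are then independent, and their means are the rows of $\bW'=(W'_{I'_uJ_v})$. Jensen's inequality, applied to one row at a time, gives $\E[\Gamma(\bW')]\le\E[\Gamma(\bW)]$. Column strategies are symmetric.
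\end{proof}

We want a function $\Gamma$ that measures how close $F$ can be garbled to a target $F^*$. The natural attempt labels the sampled rows and columns, and maximizes minus the squared distance between the resulting table and $F^*$. The square is concave, which is the wrong direction. However, the concavity within a row or column comes only from products of two entries in that row or column. These products are a vanishing fraction of all products, so we delete them.

For labelings $f:[N]\to[n]$ and $g:[N]\to[m]$, define
\[
\Phi_{f,g}(Y)=\frac2{N^2}\sum_{u,v}\big(F^*_{f(u),g(v)}-1\big)Y_{uv}
-\frac1{N^4}\sum_{\substack{u\ne u'\\ v\ne v'}}\one\big[f(u)=f(u'),\ g(v)=g(v')\big]\,Y_{uv}Y_{u'v'} .
\]
Let $\kappa(x)=Nx/(N+x)$, applied entrywise, and set
\begin{equation}\label{eq:Gamma}
\Gamma_N(Y)=\frac1{N^2}\log\sum_{f,g}\exp\Big(N^2\,\Phi_{f,g}(\kappa(Y))\Big).
\end{equation}

Let $\cA$ be the set of functions on $\Delta$ with the following two properties:
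\begin{enumerate}
\item[(i)] the function has an $(\infty,1)$-bounded estimator, and
\item[(ii)] near each $F$ with no zero row or column, it is the restriction of a $C^\infty$ function.
\end{enumerate}
Running estimators in succession on fresh samples shows that $\cA$ is an algebra. Its members are continuous, because the polynomials $\E_F[R\,\one[\tau\le t]]$ approximate them uniformly with error $O(1/t)$.

\begin{proposition}[Detecting garblings]\label{prop:detect}
Fix $F^*\in\Delta$. For every $N$, the function $G_{\Gamma_N}$ is monotone and belongs to $\cA$. Moreover, for every $F\in\Delta$,
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}G_{\Gamma_N}(F)=\|F^*\|_2^2-2-\min_{F'\preceq F}\|F'-F^*\|_2^2,
\end{equation}
where $\|\cdot\|_2$ is the entrywise Euclidean norm.
\end{proposition}

\subsection{The Characterization and Its Consequences}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:exante}]
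If $F^*\not\preceq F^0$, the minimum in \eqref{eq:limit} is zero at $F=F^*$ and positive at $F=F^0$. So $G_{\Gamma_N}(F^*)>G_{\Gamma_N}(F^0)$ for large $N$. By Lemma~\ref{lem:approx}, every continuous mutual information is a uniform limit of mutual informations in $\cA$. Together with Lemma~\ref{lem:trade}, this proves the case $1/p+1/q\ge1$.

Now let $1/p+1/q<1$. Lemmas~\ref{lem:regular} and~\ref{lem:zero}, applied to both players, show that every mutual information with a $(p,q)$-bounded estimator vanishes on $Z_+$.

Conversely, let $G$ be a continuous mutual information that vanishes on $Z_+$, and let $\varepsilon>0$. Choose a mutual information $P\in\cA$ with $\|P-G\|_\infty<\varepsilon$. Choose a nondecreasing $C^\infty$ function $\psi$ that vanishes on $(-\infty,\varepsilon]$ and satisfies $|\psi(x)-x|\le2\varepsilon$ for $x\ge0$. Then $\psi\circ P$ is a mutual information within $3\varepsilon$ of $G$.

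If $F$ has a zero row or column, then $F\in Z_+$. Hence $P(F)<\varepsilon$, and $\psi\circ P$ vanishes near $F$. Near every other $F$ it is smooth by (ii). By a partition of unity, $\psi\circ P$ is the restriction of a $C^\infty$ function on $\R^{n\times m}$. The indicator matrix of a sample has mean $F$, so Lemma~\ref{lem:smooth} gives an $(\infty,q)$-bounded estimator, which is also $(p,q)$-bounded.
\end{proof}

Following \citet{A-26}, a garbling by one player is \emph{strict} for $F$ if, with positive probability, it changes the posterior on the other player's signal. We call a mutual information \emph{strict} if every strict garbling by either player strictly lowers it.

\begin{corollary}[Strictness]\label{cor:strict}
For all $n,m$, there is a strict mutual information with an estimator that pays $\pm\frac12$ and draws at most $4nm+2$ samples in expectation. If $\ell\ge3$, a strict mutual information with a $(p,q)$-bounded estimator exists if and only if $1/p+1/q\ge1$.
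\end{corollary}

\begin{proof}
Take $N=1$ and $\Gamma(x)=\frac1{1+x}-\frac12$. Up to scale, $G_\Gamma$ is the Le Cam divergence between $F$ and the product of its marginals. It is a mutual information by Proposition~\ref{prop:matrix}. It is strict because $\Gamma$ is strictly convex and $W_{ij}=\Prob[j\mid i]/c_j=\Prob[i\mid j]/r_i$, so a strict garbling makes Jensen's inequality strict.

To estimate it, draw $I\sim r$ and $J\sim c$ from two samples. Generate the bit of Lemma~\ref{lem:coin} for $(I,J)$, and pay $\frac12$ minus that bit. The expected number of samples is at most $2+\E[4/(r_Ic_J)]\le2+4nm$. Lemma~\ref{lem:trade} then covers all $1/p+1/q\ge1$.

If $\ell\ge3$ and $1/p+1/q<1$, every estimable mutual information vanishes on the uniform distribution over the cells $(1,1)$ and $(2,2)$. Always reporting $1$ is a strict garbling of this distribution, and it cannot lower the value zero.
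\end{proof}

\begin{corollary}[Shannon mutual information]
Let $z=\min(n,m,\ell-1)$. Shannon mutual information is at uniform distance exactly $\log z$ from the fixed-sample mutual informations, and also from those with $(p,q)$-bounded estimators when $1/p+1/q<1$.
\end{corollary}

\begin{proof}
By Jensen's inequality, its value at $F$ is at most $\log\sum_{ij}F_{ij}^2/(r_ic_j)$, summed over cells with $r_ic_j>0$. This sum is the sum of the squared singular values of $(F_{ij}/\sqrt{r_ic_j})$, each of which is at most $1$ by Cauchy--Schwarz. The value is therefore at most $\log\rank F$, which is at most $\log z$ on $\Zrk$. The uniform distribution on $z$ diagonal cells lies in $Z_+$ and attains $\log z$. Now apply \eqref{eq:dist}.
\end{proof}

\section{Conclusions and Future Work}

Up to uniform approximation, each sample budget considered here imposes a single restriction on a mutual information. It must vanish on $\Zrk$, on $Z_+$, or only on $Z_1$, according to the budget.

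Three things remain open. First, we have no closed form for $\lambda^*(H)$ in general. Even at $2n+2$ samples, our explicit inequalities cover only three of the four dimensions. Proposition~\ref{prop:counter} and the hardness result of \citet{K-26} suggest that no simple formula covers all $k$. Second, our approximation theorems give no rates, and it would be useful to know how many samples buy error $\varepsilon$. Third, we assume that a player uses one strategy independently on all tasks. \citet{F-26} removes this assumption for best responses under DMI, and we do not know how the characterization changes without it.

\appendix

\section{Omitted Proof from Section~\ref{sec:model}}\label{app:model}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Let $\cC$ be the uniform closure of the mutual informations in $\cA$. Mutual informations are nonnegative, so $\cC$ is closed under sums, products, and nonnegative scalar multiples. It is also closed under $P\mapsto\psi\circ P$ for continuous nondecreasing $\psi$ with $\psi(0)=0$. Indeed, on any interval $[0,M]$ the Bernstein polynomials of $\psi$ are nondecreasing, vanish at $0$, and converge uniformly to $\psi$.

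Let $G$ be a continuous mutual information that vanishes on $Z$, and fix $\varepsilon>0$. For each integer $a$ with $1\le a\le\max G/\varepsilon$, consider the nonempty compact sets
\[
A=\{G\ge a\varepsilon\}\qquad\text{and}\qquad B=\{G\le(a-1)\varepsilon\}.
\]
If $F^*\in A$ and $F^0\in B$, then $G(F^*)>G(F^0)\ge0$. Hence $F^*\notin Z$ and $F^*\not\preceq F^0$. By hypothesis, and after subtracting a constant, some mutual information $P\in\cA$ has $P(F^*)>P(F^0)$. For $\theta$ strictly between these two values, $\max(P-\theta,0)\in\cC$ vanishes near $F^0$ and is positive at $F^*$.

Fix $F^*$. By compactness of $B$, a finite product of these functions vanishes on $B$ and is positive at $F^*$. By compactness of $A$, a finite sum of such products vanishes on $B$ and is positive on $A$. Rescaling it and capping it at $1$ gives $Q_a\in\cC$ with values in $[0,1]$, equal to $1$ on $A$ and $0$ on $B$. Then $\varepsilon\sum_aQ_a\in\cC$ is within $\varepsilon$ of $G$ everywhere.
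\end{proof}

\section{Omitted Proofs from Section~\ref{sec:fixed}}\label{app:fixed}

\subsection{Omitted Proofs from Section~\ref{sec:cone} (The Cone)}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Draw $Y_b$ from column $b$ of $S$, independently for each $b$. Then
\[
D\le\per S=\Prob[Y_1,\dots,Y_n\text{ are distinct}].
\]
Given the other variables, at most one value of $Y_b$ makes all of them distinct. So $D\le\max_aS_{ab}$. Let $\pi(b)$ attain this maximum. If $\pi(b)=\pi(b')$ for some $b\ne b'$, then $\Prob[Y_b=Y_{b'}]\ge D^2$. This gives $D\le1-D^2$, which is impossible when $D^2>1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
(a) By Theorem~\ref{thm:kong}, $G=\det^2H$ on $\Delta$ for some polynomial $H$. Let $\sigma$ be the sum of the entries of $F$. Using $\sigma=1$, write $G$ and $H$ as homogeneous polynomials of degrees $k$ and $e\ge d$. Then $\sigma^{e-d}G=\det^2H$ holds on the nonnegative orthant, and hence as an identity of polynomials. The irreducible polynomial $\sigma$ does not divide $\det$, so $\sigma^{e-d}$ divides $H$. Thus $H$ has degree at most $d$ on $\Delta$. It is invariant because $G$ and $\det^2$ are invariant and nonsingular matrices are dense in $\Delta$.

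(b) For $d\le1$, $H$ is a nonnegative constant, so assume $d\ge2$. Let $S\in\cS$ and $D=|\det S|\le1$. We need $D^2(d/2+H(SF))\le d/2+H(F)$. Since $H(F)\ge0$, it suffices to show that
\begin{equation}\label{eq:gain}
D^2\big(H(SF)-H(F)\big)\le(1-D^2)\,d/2 .
\end{equation}
If $D^2\le1/2$, the left side is at most $D^2\le1-D^2$, and \eqref{eq:gain} follows.

Otherwise take $\pi$ from Lemma~\ref{lem:gap}. On each sample, the report made under $S$ agrees with the report made under $\pi$ with probability at least $D$. So the two sequences of $d$ reports differ with probability at most $d(1-D)$. The estimator takes values in $[0,1]$ and $H$ is invariant, so $H(SF)-H(F)\le d(1-D)$. Now \eqref{eq:gain} follows from $2D^2\le1+D$. Column strategies are symmetric.

For optimality, take $H=1-\sum_ir_i^d$. It is estimated by the indicator that the $d$ row reports are not all equal. At $r_b=1$, the first inequality of \eqref{eq:test} for $\lambda+H$ reads $d\le2\lambda$. By Theorem~\ref{thm:test}, whose proof is independent of this one, no $\lambda<d/2$ works.

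(c) Every $H\in\cH_d$ has a $d$-sample estimator, which can be shifted and rescaled into $[0,1]$. By (b), the set of $\lambda$ for which $\det^2(\lambda+H)$ is a mutual information is nonempty. This set is closed. It is closed upward because DMI is a mutual information, and it is bounded below because mutual informations are nonnegative. This defines $\lambda^*(H)$.

It follows that $\det^2(1\pm\varepsilon H)$ is a mutual information for small $\varepsilon$. Applying this to a basis of $\cH_d$ and using convexity, DMI is an interior point of the cone within the space $\det^2\cdot\cH_d$. By (a), the cone has dimension $b_n(d)$.
\end{proof}

\subsection{Omitted Proofs from Section~\ref{sec:test} (The First-Order Test)}

An elementary move multiplies the determinant by $1-t$, so
\begin{equation}\label{eq:L}
\cL(\det\nolimits^2H)=\det\nolimits^2\cdot(\cL H-2H).
\end{equation}
We also use an inequality of \citet{JR-67}: a nonnegative matrix with row sums $x_1\le\dots\le x_n$ and column sums $y_1\le\dots\le y_n$ has permanent at most $\prod_i\min(x_i,y_i)$.

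\begin{proof}[Proof of Theorem~\ref{thm:test}]
Necessity follows from \eqref{eq:L} and the density of nonsingular matrices.

For sufficiency, we treat row strategies. These leave $c$ fixed, so we write $H(r)$. The first inequality of \eqref{eq:test} says that $r_b^2H(r)$ does not increase as mass is transferred from coordinate $b$ to coordinate $a$. Transferring all of a positive $r_b$ shows that $H\ge0$.

Let $S\in\cS$ and $r'=Sr$. We may assume that $F$ is nonsingular, so $r$ is positive. After relabeling, we may also assume that $r$ and $r'$ are both sorted in increasing order. Let $B=\{i:r'_i<r_i\}$. We can pass from $r$ to $r'$ by finitely many transfers, each from a coordinate in $B$ to a coordinate outside $B$. No such transfer increases $H(r)\prod_{i\in B}r_i^2$. Hence
\[
H(r')\prod_{i\in B}(r'_i/r_i)^2\le H(r).
\]
The matrix $S\diag(r)$ has row sums $r'$ and column sums $r$. By the Jurkat--Ryser inequality,
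\[
|\det S|\prod_ir_i\le\per(S\diag(r))\le\prod_i\min(r_i,r'_i).
\]
So $|\det S|\le\prod_{i\in B}r'_i/r_i$, and therefore $\det(S)^2H(r')\le H(r)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slice}]
The first inequality of \eqref{eq:test} reads $\alpha+\beta x+\gamma y\ge0$, where $x=\|r\|_2^2+r_b^2-r_ar_b$ and $y=\|c\|_2^2\in[\frac1n,1]$. The quadratic form $x$ is convex. Its maximum on the simplex is $2$, attained at $r_b=1$. Let $\nu=7/(7n+2)$. At the point with $r_a=10\nu/7$, $r_b=6\nu/7$, and all other coordinates $\nu$, every partial derivative of $x$ equals $2\nu$. So this point is the minimizer, and the minimum is $\nu$. The pair $(x,y)$ ranges over a rectangle, and it suffices to check its corners. The second inequality is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $F^*$ have zeros on the diagonal and $1/6$ elsewhere. It is nonsingular, and it is a garbling of $F^0=\diag(\frac13,\frac13,\frac13)$. On $\Delta$, the function $u(F)=\tr F+\|F-F^*\|_2^2$ is nonnegative and vanishes only at $F^*$. Every elementary move has $\cL u(F^*)=1/6$. Choose $\eta>0$ so small that on $\{u\le\eta\}$ all $\cL u$ are positive and $\det\ne0$, and so that this set contains no relabeling of $F^0$.

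Let $\psi$ be smooth and nonincreasing, with $\psi(0)=1$ and $\psi=0$ on $[\eta,\infty)$. Let $G_0(F)$ be the sum of $\psi\circ u$ over all row and column relabelings of $F$. Then $G_0$ is smooth and invariant, all $\cL G_0\le0$, $G_0(F^*)\ge1$, and $G_0(F^0)=0$. Since $G_0$ vanishes near singular matrices, $G_0=\det^2H_0$ with $H_0$ smooth and invariant. By \eqref{eq:L}, $\cL H_0\le2H_0$.

Fix $0<\varepsilon<1/4$. Approximating $H_0$ in the $C^1$ norm and averaging over relabelings gives an invariant polynomial $H_1$ with $|H_1-H_0|\le\varepsilon$ and $\cL H_1\le2H_1+2\varepsilon$ for all moves. Then $G=\det^2(H_1+\varepsilon)$ passes the test by \eqref{eq:L}. But $|G-G_0|\le2\varepsilon$, so $G(F^*)>G(F^0)$.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:exante}}\label{app:exante}

\subsection{Omitted Proofs from Section~\ref{sec:obstruction} (Differentiability)}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
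Put $\theta=q(1-1/p)$, so that $\theta>1$. For $s\ge0$, let $M=2^s$ and let $\mathcal E_s$ be the event $\{M/2<\tau\le M\}$. Then $G=\sum_sG_s$, where $G_s(F)=\E_F[R\,\one_{\mathcal E_s}]$. The variable $R\,\one_{\mathcal E_s}$ depends only on the seed and the first $M$ samples. Averaging over the seed gives
\[
G_s(F)=\sum_{x\in([n]\times[m])^M}g_s(x)\prod_{t=1}^MF_{x_t}
\]
with coefficients $g_s(x)$ that do not depend on $F$. Let $A_s$ be the same homogeneous polynomial with coefficients $|g_s(x)|$. By the inequalities of H\"older and Markov, there is a constant $C$ such that for all $s$ and all $F\in\Delta$,
\[
|G_s(F)|\le A_s(F)\le\E_F[|R|\,\one_{\mathcal E_s}]\le\|R\|_{L^p}\,\Prob_F[\tau>M/2]^{1-1/p}\le CM^{-\theta}.
\]
Let $E_{ij}$ be the indicator matrix of the cell $(i,j)$. Since $A_s$ has nonnegative coefficients and is homogeneous of degree $M$,
\[
|\partial_{ij}G_s(F)|\le\partial_{ij}A_s(F)\le M\,A_s\big(F+E_{ij}/M\big)\le M\,(1+1/M)^M\max_\Delta A_s\le eC\,M^{1-\theta}.
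\]
These bounds are summable over $s$. So $\sum_sG_s$ and each $\sum_s\partial_{ij}G_s$ converge uniformly on $\Delta$, and we may differentiate term by term along any segment.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:zero}]
First let $F$ have a zero last row and all other entries positive, and fix $i<n$. Moving a little mass from cell $(i,j)$ to cell $(n,j)$ is undone by merging row $n$ into row $i$, so it cannot decrease $G$. Hence $\partial_{nj}G\ge\partial_{ij}G$ at $F$ for every $j$. Moving a fraction of the whole of row $i$ to row $n$ is a garbling, so $\sum_jF_{ij}(\partial_{nj}G-\partial_{ij}G)\le0$. Together these force $\partial_{ij}G=\partial_{nj}G$ at $F$ for all $i$ and $j$.

Join $F$ by a segment to the rank-one matrix whose first $n-1$ rows equal $c/(n-1)$ and whose last row is zero. The previous paragraph applies at every point of the segment, and the column sums are constant along it. So $G$ is constant on the segment, and $G(F)=0$. By continuity, $G$ vanishes whenever the last row is zero.

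Finally, suppose $\rank_+F<n$. Write $F=\sum_{a<n}v_aw_a^{\mathsf T}$ with probability vectors $v_a$ and nonnegative vectors $w_a$. Then $F=SF'$, where the first $n-1$ columns of $S\in\cS$ are the $v_a$, and $F'\in\Delta$ has rows $w_1,\dots,w_{n-1},0$. Since $F$ can in turn be garbled to rank one by the row player, $0\le G(F)\le G(F')=0$.
\end{proof}

\subsection{Omitted Proofs from Section~\ref{sec:tools} (Tools)}

\begin{proof}[Proof of Lemma~\ref{lem:trade}]
Let $|R|\le B$. The case $q=1$ is immediate. For $q>1$, it suffices to treat $p=q/(q-1)$. Draw an independent positive integer $U$ with $\Prob[U\ge t]=t^{1-q}$ for $t=1,2,\dots$. Stop at time $\min(\tau,U)$, and pay $R'=R\,\tau^{q-1}\one[\tau\le U]$. Averaging over $U$ gives $\E[R']=\E[R]$ and
\[
\E|R'|^p\le B^p\,\E[\tau^{(q-1)p}\,\tau^{1-q}]=B^p\,\E[\tau].
\]
Since $t^q-(t-1)^q\le qt^{q-1}$, we also have
\[
\E[\min(\tau,U)^q]\le\sum_{t\ge1}qt^{q-1}\cdot t^{1-q}\,\Prob[\tau\ge t]=q\,\E[\tau].\qedhere
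\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Multiply $\phi$ by a smooth cutoff that equals $1$ on $[0,1]^D$ and is supported in $(-\pi,\pi)^D$. Its Fourier series gives $\phi(x)=\sum_{\xi\in\mathbb Z^D}a_\xi e^{\mathrm i\xi\cdot x}$ on $[0,1]^D$, with $\sum_\xi|a_\xi|\,\|\xi\|_1^s<\infty$ for every $s\ge0$. Let $A=\sum_\xi|a_\xi|$, which we may assume is positive.

Choose $\xi$ with probability $|a_\xi|/A$, and put $\mu=\|\xi\|_1^2$. Draw $K$ from the Poisson distribution with mean $\mu+1$. Read $K$ vectors $V_1,\dots,V_K$, and output the real part of
\[
eA\,\frac{a_\xi}{|a_\xi|}\prod_{t=1}^K\frac{\mu+\mathrm i\,\xi\cdot V_t}{\mu+1}.
\]
Each factor of the product has modulus at most $\sqrt{\mu^2+\mu}/(\mu+1)\le1$, so the output is bounded by $eA$. Since $\E[z^K\mid\xi]=e^{(\mu+1)(z-1)}$, the product has conditional mean $e^{\mathrm i\xi\cdot x-1}$ given $\xi$. The output therefore has mean $\phi(x)$. Finally, $\E[K^q\mid\xi]=O((\mu+1)^q)$, which has finite mean by the decay of $a_\xi$.
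\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coin}]
Repeat the following round until it returns a bit. With probability $1/(N+1)$, draw one sample and return $1$ if it equals $(i,j)$. With the remaining probability, draw two samples and return $0$ if the first has row $i$ and the second has column $j$. The bit has mean $F_{ij}/(F_{ij}+Nr_ic_j)=W_{ij}/(N+W_{ij})$. Each round uses at most two samples and returns a bit with probability at least $r_ic_j/2$.
\end{proof}

\subsection{Omitted Proof from Section~\ref{sec:matrix} (Matrix Mutual Informations)}

\begin{proof}[Proof of Proposition~\ref{prop:detect}]
\emph{Monotonicity.} Fix all rows but one of a nonnegative matrix $Y$. Each quadratic term of $\Phi_{f,g}$ involves two different rows, so $\Phi_{f,g}$ is affine in the free row. Its coefficients are nonpositive, because the entries of $F^*$ are at most $1$ and the other rows are nonnegative. Since $\kappa$ is nonnegative and concave, $\Phi_{f,g}(\kappa(Y))$ is convex in the free row. The log-sum-exp function is convex and nondecreasing, so $\Gamma_N$ is convex in that row as well. The same holds for columns, and Proposition~\ref{prop:matrix} applies.

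\emph{Membership in $\cA$.} Put $\rho_{ij}=F_{ij}/(F_{ij}+Nr_ic_j)$ when $r_ic_j>0$, so that $\kappa(W_{ij})=N\rho_{ij}$. By \eqref{eq:Gamma}, $\Gamma_N(\bW)=\phi\big((\rho_{I_uJ_v})_{u,v}\big)$ for a $C^\infty$ function $\phi$ on $\R^{N\times N}$ that does not depend on $F$. Expanding the expectation as a finite sum over the values of the $I_u$ and $J_v$ proves (ii).

For (i), use $2N$ samples to draw the $I_u$ and $J_v$. Given these, Lemma~\ref{lem:coin} generates i.i.d.\ binary matrices with mean $(\rho_{I_uJ_v})_{u,v}$. Feed them to the procedure of Lemma~\ref{lem:smooth} for $\phi$. The output is bounded and has mean $G_{\Gamma_N}(F)$. The number $K$ of matrices requested is independent of the samples. So the expected number of samples is at most
\[
2N+\E[K]\sum_{u,v}\E\Big[\frac4{r_{I_u}c_{J_v}}\Big]\le2N+4N^2nm\,\E[K],
\]
uniformly in $F$.

\emph{The limit.} Fix $F$ and let $w=\max_{ij}W_{ij}$. Below, the constants in $O(\cdot)$ depend only on $w$, $n$, and $m$. For labelings $f,g$, define the $n\times m$ matrix $X^{f,g}$ by
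\[
X^{f,g}_{ab}=\frac1{N^2}\sum_{u:\,f(u)=a}\ \sum_{v:\,g(v)=b}\bW_{uv}.
\]
Let $\hat r$ and $\hat c$ be the empirical distributions of the $I_u$ and the $J_v$, and put $\hat F_{ij}=\hat r_i\hat c_jW_{ij}$. The entries of $X^{f,g}$ and of $\hat F$ have the same total, which we call $\hat\sigma$.

We make three approximations, each with error $O(1/N)$.
\begin{enumerate}
\item There are $(nm)^N$ pairs of labelings, so the log-sum-exp in \eqref{eq:Gamma} is within $\log(nm)/N$ of $\max_{f,g}\Phi_{f,g}(\kappa(\bW))$.
\item We may replace $\kappa(\bW)$ by $\bW$, since $|\kappa(x)-x|\le w^2/N$ on $[0,w]$.
\item We may restore the quadratic terms with $u=u'$ or $v=v'$. There are at most $2N^3$ of them, each of size at most $w^2/N^4$.
\end{enumerate}
After these changes, $\Phi_{f,g}$ becomes $2\langle X^{f,g},F^*\rangle-2\hat\sigma-\|X^{f,g}\|_2^2$. Therefore
\[
\Gamma_N(\bW)=\|F^*\|_2^2-2\hat\sigma-\min_{f,g}\|X^{f,g}-F^*\|_2^2+O(1/N).
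\]

Each $X^{f,g}$ equals $S\hat FT$ for some $S\in\cS$ and $T\in\cT$. To see this, let $S_{ai}$ be the fraction of the indices $u$ with $I_u=i$ that receive label $a$, choosing column $i$ arbitrarily if there are no such indices. Define $T$ likewise. Conversely, given $S$ and $T$, rounding the counts $N\hat r_iS_{ai}$ and $N\hat c_jT_{jb}$ to integers gives labelings with $X^{f,g}=S\hat FT+O(1/N)$. Hence
\[
\Gamma_N(\bW)=\|F^*\|_2^2-2\hat\sigma-\min_{S\in\cS,\,T\in\cT}\|S\hat FT-F^*\|_2^2+O(1/N).
\]
The main term is a continuous function of the bounded random matrix $\hat F$, which converges to $F$ in probability. Taking expectations gives \eqref{eq:limit}.
\end{proof}

\end{document}
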